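\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\err}{\mathcal{E}}

\title{Optimal imaging of topological charge in spinor Bose-Einstein gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The skyrmion number of a ferromagnetic spinor condensate can be measured by extracting a few atoms from chosen spin states and imaging them. We determine how many atoms must be extracted, and from which states. In the first of five sections, we describe the measurement and state the results. For textures of large area $A$ whose spin turns by at most $\kappa$ radians per unit length, the charge can be found if the density of extracted atoms exceeds $\kappa^2\ln(\kappa^2A)/C$, and cannot be found below this threshold. For spin 1, the usual nine image frames give $C=\pi(\pi^2-4)/24$. Four tetrahedral frames give $C=\pi(\pi^2-4)/16$, and so need one third fewer atoms. At high spin the saving approaches two thirds. Second, we bound the contrast of every possible set of frames. Third, we construct textures that hide a skyrmion, and show that no spin-1 scheme treating opposite spin projections equally improves on the tetrahedron. The fourth section gives an image analysis that reaches the threshold, and the fifth treats pixels and dispersive imaging. We end with the questions that remain open.
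\end{abstract}

In lecture notes posted in 2015, Marti and Stamper-Kurn described a measurement of the topology of a single $^{87}$Rb spin texture \cite{marti}. They used absorptive spin-sensitive \emph{in-situ} imaging (ASSISI), a spin-resolved form of partial-transfer imaging \cite{ramanathan}. Nine image frames, three along each of three spin axes, gave a map of the magnetization, and adding up solid angles gave $\Omega=-12.5$, close to $-4\pi$. They also worked out the noise in the atom number of one pixel. That calculation does not tell us how likely the integer nearest to $\Omega/4\pi$ is to be wrong, or whether the nine frames spend the atoms well.

Related questions have been studied since. Noncommuting spin components can now be read from one image \cite{kunkel}. In optics, noise-tolerant formulas for the skyrmion number have been tested \cite{mcwilliam}, and polarimeters have been optimized for the first-order error of the topological density \cite{wang}. In mathematics, sufficient sample sizes are known for recovering a Lipschitz map up to homotopy \cite{ferry}. To our knowledge, none of this work gives the smallest possible probability of finding the wrong integer, or the measurement that achieves it. Here we obtain matching upper and lower bounds on that probability, including the constant in the exponent, and use them to improve the measurement.

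\section{Basic properties}

\subsection{Spin textures and their charge}

We consider a flat, fully magnetized condensate of integer spin $F\geq1$ and uniform column density $\tilde n$. The atoms at $\br$ occupy the spin coherent state $|\bn(\br)\rangle$, which has the largest spin projection along the unit vector $\bn(\br)$. We call $\bn$ a \emph{texture} if it is constant outside a square of side $L$ and area $A=L^2$, and if
\begin{equation}
\angle\big(\bn(\br),\bn(\br')\big)\leq\kappa|\br-\br'|. \label{eq:lip}
\end{equation}
Some such condition is needed, because an arbitrarily small skyrmion escapes any finite number of detected atoms. We regard $\kappa$ as known, and \emph{measure lengths in units of $1/\kappa$} from here on. We assume that $L\geq2\pi$ and that the images cover the square with a margin of width 2.

The charge of a texture is the integer
\begin{equation}
Q=\frac{\Omega}{4\pi}=\frac1{4\pi}\int\bn\cdot(\partial_x\bn\times\partial_y\bn)\,d^2\br .
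\end{equation}
If two textures are nowhere antiparallel, then normalizing $(1-s)\bn+s\bn'$ deforms one into the other, and their charges agree. Textures of different charge are therefore antiparallel at some point $\br_0$, which we may take to lie in the square. By Eq.~\eqref{eq:lip},
\begin{equation}
\angle\big(\bn(\br),\bn'(\br)\big)\geq\pi-2|\br-\br_0| . \label{eq:cone}
\end{equation}
They must differ throughout a disk of radius $\pi/2$.

\subsection{Image frames and their noise}

In one ASSISI frame, a uniform spin rotation and a weak microwave pulse select a small fraction of the atoms in some spin state. These atoms are counted and lost. As in Ref.~\cite{marti}, we take the counting to be ideal and the selection to be Poissonian. Frame $j$ then records an independent Poisson pattern of points with density
\begin{equation}
\nu\,a_j^2\big(\bn(\br)\big),\qquad a_j(\bn)=|\langle v_j|\bn\rangle|,\qquad \sum_ja_j^2(\bn)\leq1\ \text{ for all }\bn .
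\end{equation}
The direction of the vector $|v_j\rangle$ specifies the selected state, and its squared length sets the relative strength of the pulse. The normalization ensures that, on average, at most $\nu$ atoms per unit area are lost from any part of the gas.

A \emph{scheme} is any finite list of vectors $|v_j\rangle$ chosen before the measurement. It is \emph{balanced} if its frames can be matched, $j\leftrightarrow\bar\jmath$, so that $a_{\bar\jmath}(\bn)=a_j(-\bn)$. A frame may be matched with itself. Any sequence of rotations that gives equal pulses to the sublevels $m_F$ and $-m_F$ is balanced.

We measure how well a scheme separates two spin directions by the \emph{contrast}
\begin{equation}
h(\bn,\bn')=\frac12\sum_j\big[a_j(\bn)-a_j(\bn')\big]^2 ,
\end{equation}
known in statistics as the squared Hellinger distance. When $\sum_ja_j^2=1$ for all directions, $h=1-\sum_ja_j(\bn)a_j(\bn')$. We write $\alpha$ for the angle between $\bn$ and $\bn'$, and $t=\cos^2(\alpha/2)$.

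\subsection{Three-axis imaging}

The scheme of Ref.~\cite{marti}, extended to any $F$, uses the $3(2F+1)$ vectors $|m_i\rangle/\sqrt3$ with $i=x,y,z$. Let $\theta_i$ and $\theta_i'$ be the angles that $\bn$ and $\bn'$ make with axis $i$. The populations along each axis are binomial, so
\begin{equation}
h=\frac13\sum_i\big[1-(1-y_i)^F\big],\qquad y_i=\sin^2\frac{\theta_i-\theta_i'}{2}.
\end{equation}
Since $\sum_i\sin^2\theta_i=\sum_i\sin^2\theta'_i=2$, the Cauchy--Schwarz inequality gives
\begin{equation}
\sum_iy_i=\frac12\Big(3-\bn\cdot\bn'-\sum_i\sin\theta_i\sin\theta_i'\Big)\geq\frac{1-\cos\alpha}{2}=1-t .
\end{equation}
The function $1-(1-y)^F$, continued by the value 1 for $y>1$, is increasing, concave and zero at the origin. It is therefore subadditive, and
\begin{equation}
h\geq\eta_\mathrm{ax}(\alpha)\equiv\frac{1-t^F}{3}. \label{eq:ax}
\end{equation}
Equality holds when $\bn'$ is the mirror image of $\bn$ in a coordinate plane. Then only one $y_i$ is nonzero, and it equals $1-t$.

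\subsection{Imaging with coherent states}

Suppose instead that every frame selects a fully magnetized state,
\begin{equation}
|v_j\rangle=\sqrt{(2F+1)w_j}\;|\bu_j\rangle,\qquad a_j(\bn)=\sqrt{(2F+1)w_j}\,\Big(\frac{1+\bu_j\cdot\bn}{2}\Big)^F .
\end{equation}
We choose the directions $\bu_j$ and the positive weights $w_j$ to reproduce the spherical average of every polynomial of degree at most $2F$. Then $\sum_ja_j^2=1$. For $F=1$, equal weights on the four corners of a regular tetrahedron will do, as will the six directions $\pm\mathbf{x},\pm\mathbf{y},\pm\mathbf{z}$. For any $F$, a balanced choice is $F+1$ Gauss--Legendre latitudes with $2F+2$ equally spaced longitudes. Measurements of this kind are familiar from the estimation of a single direction \cite{massar,derka}.

To find the contrast, let $\chi_\bu$ be the spin-$1/2$ state along $\bu$, so that $(1+\bu\cdot\bn)/2=|\langle\chi_\bu|\chi_\bn\rangle|^2$. The spherical average of the projector on $\chi_\bu^{\otimes2F}$ is $1/(2F+1)$ times the symmetrizer of $2F$ spins. Hence $\sum_ja_j(\bn)a_j(\bn')$ is the expectation of the symmetrizer in the state $\chi_\bn^{\otimes F}\otimes\chi_{\bn'}^{\otimes F}$. A permutation that moves $k$ spins from each group into the other contributes $t^k$. Counting these permutations gives, for every pair of directions,
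\begin{equation}
h=\eta_\mathrm{coh}(\alpha)\equiv1-\binom{2F}{F}^{-1}\sum_{k=0}^F\binom Fk^2t^k . \label{eq:coh}
\end{equation}
Because $t^k+t^{F-k}\leq1+t^F$, we have $\eta_\mathrm{coh}\geq\frac32\eta_\mathrm{ax}$. For $F=1$,
\begin{equation}
\eta_\mathrm{coh}=\frac{1-\cos\alpha}{4}=\frac{|\bn-\bn'|^2}{8}=\frac32\,\eta_\mathrm{ax}. \label{eq:spinone}
\end{equation}
This gain has a simple origin. The three $m_F=0$ frames consume exactly one third of the extracted atoms, but they cannot see a reflection of $\bn$ in a coordinate plane.

\subsection{The cost of measuring the charge}\label{sec:results}

For a given scheme, consider all possible rules for guessing $Q$ from the images. Let $\err$ be the smallest error probability that a rule can guarantee for every texture. Equation~\eqref{eq:cone} suggests that we integrate the contrast over a disk, and define
\begin{equation}
C=2\pi\int_0^{\pi/2}\eta(\pi-2r)\,r\,dr . \label{eq:C}
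\end{equation}
We obtain $C_\mathrm{ax}$ from $\eta_\mathrm{ax}$, $C_\mathrm{coh}$ from $\eta_\mathrm{coh}$, and $C_\mathrm{max}$ from
\begin{equation}
\eta_\mathrm{max}(\alpha)=\begin{cases}(1-\cos\alpha)/4,&F=1,\\ 1-\cos^{4F}(\alpha/4),&F\geq2.\end{cases}\label{eq:max}
\end{equation}
Throughout, $K$ denotes a constant that depends only on the scheme and may change from line to line. Sections \ref{sec:best}--\ref{sec:finding} prove the following three results.

\begin{enumerate}
\item For the three-axis scheme, let $C=C_\mathrm{ax}$. For a balanced coherent-state scheme, or for the $F=1$ tetrahedron, let $C=C_\mathrm{coh}$. Then for all $\nu\geq1$,
\begin{equation}
\frac1K\min\Big\{1,\;Ae^{-C\nu-\sqrt{2C\nu}}\Big\}\;\leq\;\err\;\leq\;Ae^{-C\nu+K\nu^{2/3}} . \label{eq:main}
\end{equation}
If $A\to\infty$ with $\nu=\gamma\ln A$, then $\err\to0$ for $\gamma>1/C$ and $\err\to1$ for $\gamma<1/C$.

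\item For every balanced scheme, the lower bound in Eq.~\eqref{eq:main} holds with $C=C_\mathrm{max}$, and $\err\to1$ for $\gamma<1/C_\mathrm{max}$. For $F=1$, $C_\mathrm{max}=C_\mathrm{coh}$, so no balanced scheme has a lower threshold than the tetrahedron.

\item For every scheme, balanced or not, $\err\to1$ for $\gamma<1/\min\{2C_\mathrm{max},\pi^3/4\}$.
\end{enumerate}

The constants are elementary. At $\alpha=\pi-2r$ we have $t=\sin^2r$ and $\cos^2(\alpha/4)=(1+\sin r)/2$. The integrals $I_m=\int_0^{\pi/2}r\sin^mr\,dr$ obey
\begin{equation}
I_0=\frac{\pi^2}{8},\qquad I_1=1,\qquad I_m=\frac{m-1}{m}I_{m-2}+\frac1{m^2},
\end{equation}
which gives Table~\ref{tab:C}. For $F=1$, in laboratory units, the threshold density falls from $1.30\,\kappa^2\ln(\kappa^2A)$ with nine frames to $0.87\,\kappa^2\ln(\kappa^2A)$ with four. As $F\to\infty$, the weights in Eq.~\eqref{eq:coh} concentrate near $k=F/2$, so $\eta_\mathrm{coh}\to1$ for every $\alpha>0$. By the third result, coherent-state imaging is then asymptotically optimal among all schemes.

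\begin{table}[t]
\centering
\begin{tabular}{cccc}
\hline
$F$ & $C_\mathrm{ax}$ & $C_\mathrm{coh}$ & $C_\mathrm{max}$\\
\hline
1 & $\pi(\pi^2-4)/24=0.768$ & $\pi(\pi^2-4)/16=1.152$ & $\pi(\pi^2-4)/16$\\
2 & 1.091 & 2.082 & 2.152\\
3 & 1.282 & 2.703 & 2.737\\
$\infty$ & $\pi^3/12$ & $\pi^3/4$ & $\pi^3/4$\\
\hline
\end{tabular}
\caption{Error exponents of three-axis and coherent-state imaging, and the upper limit for balanced schemes. The number of atoms needed is inversely proportional to $C$.}
\label{tab:C}
\end{table}

\section{The best choice of frames}\label{sec:best}

Could frames that select other states, such as polar states or superpositions with no special symmetry, give a larger contrast? For a particular pair of directions they can. We now show that on average they cannot exceed $\eta_\mathrm{max}$. With an overbar denoting the average over all rigid rotations of the pair $(\bn,\bn')$, every scheme obeys
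\begin{equation}
\overline{h(\bn,\bn')}\leq\eta_\mathrm{max}(\alpha). \label{eq:avg}
\end{equation}
We treat one frame at a time, writing $a=|\langle v|\bn\rangle|$ and using $\langle\cdot\rangle$ for the spherical average. The normalization of the scheme gives $\sum_j\langle a_j^2\rangle\leq1$.

\subsection{A sharp bound for spin 1}

In Majorana's representation \cite{majorana}, $a$ is a constant times $\prod_{i=1}^{2F}\cos(\vartheta_i/2)$, where the $\vartheta_i$ are the angles from $\bn$ to $2F$ fixed points. In particular, $a$ is a Lipschitz function. On the unit sphere $\nabla^2\ln\cos(\vartheta/2)=-1/2$, so away from the finitely many zeros of $a$,
\begin{equation}
\nabla^2\ln a=-F,\qquad\nabla^2(a^2)=4|\nabla a|^2-2Fa^2 .
\end{equation}
Since $a^2$ is a polynomial in $\bn$, its Laplacian averages to zero, and
\begin{equation}
\langle|\nabla a|^2\rangle=\frac F2\langle a^2\rangle . \label{eq:grad}
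\end{equation}
This identity is due to Carlen in the plane and to Bodmann on the sphere \cite{carlen,bodmann}.

Now expand $a$ in spherical harmonics, and let $W_\ell$ be the mean square of its part of degree $\ell$. By the addition theorem, $\overline{a(\bn)a(\bn')}=\sum_\ell W_\ell P_\ell(\cos\alpha)$. On $[-1,1]$, the Legendre polynomials satisfy $P_\ell'\leq P_\ell'(1)=\ell(\ell+1)/2$. Therefore
\begin{align}
\frac12\overline{[a(\bn)-a(\bn')]^2}&=\sum_\ell W_\ell\,[1-P_\ell(\cos\alpha)]\nonumber\\
&\leq\frac{1-\cos\alpha}{2}\sum_\ell\ell(\ell+1)W_\ell=\frac{F(1-\cos\alpha)}{4}\langle a^2\rangle, \label{eq:legendre}
\end{align}
where the last step is Eq.~\eqref{eq:grad}. Summing over frames proves Eq.~\eqref{eq:avg} for $F=1$.

We can also say when the bound is reached. For $\alpha>0$, the inequality in Eq.~\eqref{eq:legendre} is strict unless $W_\ell=0$ for all $\ell\geq2$. A nonnegative function of degree at most one that has a zero is a multiple of $1+\bu\cdot\bn$. Thus every frame must select a coherent state. Equality further requires $\sum_ja_j^2=1$ everywhere, which means that $\sum_jw_j\bu_j=0$ and that $\sum_jw_j\bu_j\bu_j^{\mathsf T}$ is proportional to the identity. The directions must span three dimensions and be linearly dependent, so four frames is the fewest that can reach the bound.

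As $\alpha\to0$, the contrast reduces to the Fisher information. In that limit the bound follows from the work of Gill and Massar \cite{gill}, and the optimality of the tetrahedron from that of Zhu and Hayashi \cite{zhu}. An error in $Q$ involves all angles up to $\pi$, which is why we need Eq.~\eqref{eq:legendre}.

\subsection{A bound for higher spin}

Let $\mathbf m$ be a midpoint of the arc from $\bn$ to $\bn'$. With suitable phases, the two spin-$1/2$ states are
\[
\cos(\alpha/4)\,\chi_{\mathbf m}\pm z\sin(\alpha/4)\,\chi_{-\mathbf m},\qquad|z|=1 .
\]
Rotating the pair about $\mathbf m$ carries $z$ around the unit circle. The product $\langle v|\bn\rangle\langle v|\bn'\rangle$ is a polynomial in $z$ whose constant term has modulus $\cos^{4F}(\alpha/4)\,a^2(\mathbf m)$. The mean modulus of a polynomial on the unit circle is at least the modulus of its constant term. Averaging over $\mathbf m$ as well, we find
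\begin{equation}
\overline{a(\bn)a(\bn')}\geq\cos^{4F}(\alpha/4)\,\langle a^2\rangle .
\end{equation}
Subtracting this from $\langle a^2\rangle$ and summing over frames proves Eq.~\eqref{eq:avg} for $F\geq2$.

\section{Hiding a skyrmion}\label{sec:hiding}

How similar can the images of two differently charged textures be? We answer in three stages. We construct a pair that saturates Eq.~\eqref{eq:cone}, bound the probability of confusing its two members, and then fill the condensate with copies of the pair. Logarithmic thresholds set by a Hellinger-type distance arise in a similar way in the recovery of communities in random graphs \cite{abbe,gaudio}.

\subsection{A reflected core}

Choose an orthonormal triad $(\be_1,\be_2,\be)$. In polar coordinates $(r,\varphi)$, define for $r\leq\pi$
\begin{align}
\bn_-&=\sin r\,(\cos\varphi\,\be_1+\sin\varphi\,\be_2)-\cos r\;\be,\\
\bn_+&=\sin r\,(\cos\varphi\,\be_1+\sin\varphi\,\be_2)+|\cos r|\;\be,
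\end{align}
and set $\bn_\pm=\be$ for $r>\pi$. Both maps stretch radial distances by a factor of 1 and azimuthal distances by $\sin r/r\leq1$, so both obey Eq.~\eqref{eq:lip}. The map $\bn_-$ covers the sphere once and has $|Q|=1$. The map $\bn_+$ stays in one hemisphere and has $Q=0$. They differ only in the core $r<\pi/2$, where they are mirror images separated by the angle $\pi-2r$.

Their total contrast is
\begin{equation}
B=\int_{r<\pi/2}h(\bn_+,\bn_-)\,d^2\br .
\end{equation}
For the three-axis scheme, the choice $\be=\mathbf z$ gives equality in Eq.~\eqref{eq:ax}, so $B=C_\mathrm{ax}$. For a coherent-state scheme, every triad gives $B=C_\mathrm{coh}$. For an arbitrary scheme, Eq.~\eqref{eq:avg} shows that the average of $B$ over triads is at most $C_\mathrm{max}$. We may therefore choose a triad with $B\leq C_\mathrm{max}$.

\subsection{Telling the two cores apart}

Let $\mathbb P_\pm$ be the distributions of the images of the core. They are Poisson distributions on the set of pairs $(\br,j)$, with densities $\lambda_\pm=\nu a_j^2(\bn_\pm(\br))$. In this subsection, integrals of these densities include the sum over $j$. If the two cores are equally likely, the best guess is wrong with probability
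\begin{equation}
\err_1=\frac12\int\min(d\mathbb P_+,d\mathbb P_-).
\end{equation}
The likelihood of a Poisson pattern is $e^{-\int\lambda}\prod\lambda$, where the product runs over the detected atoms. It follows that
\begin{equation}
\sqrt{d\mathbb P_+d\mathbb P_-}=e^{-\nu B}\,d\mathbb P_0, \label{eq:mid}
\end{equation}
where $\mathbb P_0$ is the Poisson distribution with density $\sqrt{\lambda_+\lambda_-}$. With $\Lambda=\ln(d\mathbb P_+/d\mathbb P_-)$, we obtain
\begin{equation}
\err_1=\tfrac12e^{-\nu B}\,\mathbb E_0\,e^{-|\Lambda|/2}. \label{eq:tilt}
\end{equation}

For a balanced scheme, the identity $\bn_-(\br)=-\bn_+(-\br)$ in the core shows that the relabeling $(\br,j)\to(-\br,\bar\jmath)$ exchanges $\lambda_+$ and $\lambda_-$. For the tetrahedron, we take $\be$ normal to one of its mirror planes. The reflection then permutes the frames and again exchanges $\lambda_+$ and $\lambda_-$. In both cases the relabeling preserves $\mathbb P_0$ and reverses the sign of $\Lambda$, so $\mathbb E_0\Lambda=0$.

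The variance of $\Lambda$ is controlled by the inequality $\sqrt{ab}\,|\ln(a/b)|\leq|a-b|$, applied to $\sqrt{\lambda_+}$ and $\sqrt{\lambda_-}$:
\begin{equation}
\mathbb E_0\Lambda^2=\int\sqrt{\lambda_+\lambda_-}\,\ln^2\frac{\lambda_+}{\lambda_-}\leq4\int\big(\sqrt{\lambda_+}-\sqrt{\lambda_-}\big)^2=8\nu B .
\end{equation}
Jensen's inequality, applied to Eq.~\eqref{eq:tilt}, now gives
\begin{equation}
\err_1\geq\tfrac12e^{-\nu B-\sqrt{2\nu B}} . \label{eq:one}
\end{equation}

Without the symmetry, two weaker bounds survive. First, integrating Eq.~\eqref{eq:mid} and using the Cauchy--Schwarz inequality gives
\[
e^{-2\nu B}\leq\int\min(d\mathbb P_+,d\mathbb P_-)\int\max(d\mathbb P_+,d\mathbb P_-)\leq4\err_1 .
\]
Second, the core has area $\pi^3/4$. Under either hypothesis, it yields no atoms at all with probability at least $e^{-\nu\pi^3/4}$. Thus for any scheme,
\begin{equation}
\err_1\geq\tfrac14\exp\big(-\nu\min\{2B,\pi^3/4\}\big). \label{eq:oneany}
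\end{equation}

\subsection{Many hiding places}

The square holds $M=\lfloor L/2\pi\rfloor^2\geq A/16\pi^2$ nonoverlapping disks of radius $\pi$. In each, we place $\bn_+$ or $\bn_-$ according to an independent fair coin, and we set $\bn=\be$ elsewhere. The result is a texture whose charge is, up to a fixed sign, the number of disks containing $\bn_-$. No rule can guarantee an error probability below its average over these textures.

Mistakes in different disks might cancel in the total, so some care is needed. Given the images, the coins remain independent, and coin $i$ indicates $\bn_-$ with some probability $p_i$. The $p_i$ are themselves independent and identically distributed, with
\begin{equation}
\mathbb E\,p_i(1-p_i)\geq\tfrac12\,\mathbb E\min(p_i,1-p_i)=\tfrac12\err_1 .
\end{equation}
By Fourier inversion, the conditional probability of any one value of the total is at most
\begin{equation}
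\int_{-\pi}^\pi\frac{d\theta}{2\pi}\prod_i\big|1-p_i+p_ie^{i\theta}\big|\leq\int_{-\pi}^\pi\frac{d\theta}{2\pi}\prod_i\big[1-p_i(1-p_i)(1-\cos\theta)\big].
\end{equation}
Averaging over the images, we conclude that
\begin{equation}
\err\geq G(M\err_1/2),\qquad G(y)=1-\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,e^{-y(1-\cos\theta)} . \label{eq:many}
\end{equation}
The function $G$ is concave and increases from $G(0)=0$ to $G(\infty)=1$. Hence $G(y)\geq G(1)\min\{1,y\}$, and $\err\to1$ whenever $A\err_1\to\infty$. Combining these facts with Eqs.~\eqref{eq:one} and \eqref{eq:oneany} proves all the lower bounds of Sec.~\ref{sec:results}.

\section{Finding the charge}\label{sec:finding}

It remains to find an analysis that does as well as these bounds allow. We cannot first reconstruct the magnetization accurately everywhere, because near the threshold there are too few atoms for that. Fortunately, we need only rule out textures that are antiparallel to the true one somewhere. We do so by local pairwise comparisons, adapting the method of tests between approximating models developed by Le Cam and Birg\'e \cite{lecam,birge}.

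In this section, the scheme satisfies $\sum_ja_j^2=1$ and $h\geq\eta(\alpha)$, where $\eta$ is $\eta_\mathrm{ax}$ or $\eta_\mathrm{coh}$. We set $\eta=0$ for negative arguments. Both functions are then nondecreasing and Lipschitz.

\subsection{A local catalog of textures}

Fix $0<\epsilon\leq1$. Choose at most $KA/\epsilon^2$ points $\br_p$ in the square so that every point of the square lies within $\epsilon$ of one of them. Let $D_p$ be the disk of radius $\pi/2$ about $\br_p$.

For each $p$, there is a catalog of at most $e^{K/\epsilon^2}$ textures such that every texture agrees with some entry to within the angle $\epsilon$ throughout $D_p$. This is the standard estimate for Lipschitz functions \cite{kolmogorov}. To see it, record the texture on a grid whose spacing is a small multiple of $\epsilon$, and round each value to a similarly fine grid on the sphere. The first value has at most $K/\epsilon^2$ possibilities. By Eq.~\eqref{eq:lip}, each of the other $K/\epsilon^2$ values has only a bounded number of possibilities once a neighbor is known. We keep one texture for each rounded record that occurs, and write $\bg_p[\bn]$ for the entry assigned to $\bn$.

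We give each entry $\bg$ the score
\begin{equation}
S_p(\bg)=\sum_{\text{atoms in }D_p}\ln\big[a_j(\bg(\br))+\epsilon\big],
\end{equation}
where $\br$ and $j$ are the position of the atom and the frame in which it appeared. The added $\epsilon$ prevents one atom in a nearly dark frame from dominating the score.

Call two entries \emph{opposed} if the angle between them at $\br_p$ is at least $\pi-4\epsilon$. We \emph{accept} a texture $\bn$ if, for every $p$, its entry $\bg_p[\bn]$ scores strictly higher than every entry opposed to it. Our guess for $Q$ is the charge of any accepted texture, or zero if none is accepted.

All accepted textures have the same charge. Otherwise, two of them would be antiparallel at a point within $\epsilon$ of some $\br_p$. At $\br_p$ they would make an angle of at least $\pi-2\epsilon$, so their entries would be opposed. Each entry would then have to score strictly higher than the other, which is impossible. Our guess is therefore correct whenever the true texture is accepted.

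\subsection{The probability of rejecting the true texture}

Let $\bn$ be the true texture, let $\bg=\bg_p[\bn]$, and let $\bg'$ be opposed to $\bg$. At a given position, denote the amplitudes of $\bg$, $\bg'$ and $\bn$ by $a_j$, $b_j$ and $c_j$, respectively. For a Poisson pattern of density $\lambda$, we have $\mathbb E\exp\sum\phi=\exp\int\lambda(e^\phi-1)$. Markov's inequality then gives
\begin{equation}
\Pr\big[S_p(\bg')\geq S_p(\bg)\big]\leq\exp\bigg[\nu\int_{D_p}\sum_j\frac{c_j^2\,(b_j-a_j)}{a_j+\epsilon}\,d^2\br\bigg]. \label{eq:markov}
\end{equation}
The amplitudes are Lipschitz functions of the spin direction, so $|c_j-a_j|\leq K\epsilon$. This also implies $c_j+a_j\leq K(a_j+\epsilon)$, and hence
\begin{equation}
\bigg|\frac{c_j^2}{a_j+\epsilon}-a_j\bigg|=\frac{|(c_j-a_j)(c_j+a_j)-a_j\epsilon|}{a_j+\epsilon}\leq K\epsilon . \label{eq:reg}
\end{equation}
The sum in Eq.~\eqref{eq:markov} is thus at most
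\[
\sum_ja_j(b_j-a_j)+K\epsilon=-h(\bg,\bg')+K\epsilon .
\]
At a distance $r$ from $\br_p$, opposed entries make an angle of at least $\pi-4\epsilon-2r$. There, $h(\bg,\bg')\geq\eta(\pi-2r)-K\epsilon$. Integrating over the disk produces the constant in Eq.~\eqref{eq:C}, so the probability in Eq.~\eqref{eq:markov} is at most $e^{-\nu(C-K\epsilon)}$.

Adding these probabilities over all $p$ and all opposed entries, we find
\begin{equation}
\err\leq\frac{KA}{\epsilon^2}\exp\Big[\frac K{\epsilon^2}-\nu(C-K\epsilon)\Big]. \label{eq:union}
\end{equation}
The choice $\epsilon=\nu^{-1/3}$ gives the upper bound in Eq.~\eqref{eq:main}. This completes the proof of the three results.

\subsection{Imperfect images}

The true texture entered this estimate only through the condition $|c_j-a_j|\leq K\epsilon$. Suppose that the recorded patterns are still independent and Poissonian, but that their amplitudes $c_j(\br)$ differ from $a_j(\bn(\br))$ by unknown amounts of at most $\delta\leq1$. Taking $\epsilon=\max\{\delta,\nu^{-1/3}\}$ in Eq.~\eqref{eq:union} gives
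\begin{equation}
\err\leq A\exp\big[-(C-K\delta)\nu+K\nu^{2/3}\big].
\end{equation}
This covers small errors in the pulses and a stray count density of up to $\delta^2\nu$ per frame. It also covers blurring over a distance $\delta/K$, since blurring only averages the densities at nearby points. The ideal threshold is therefore approached continuously as the imperfections are reduced.

\section{Pixels and dispersive imaging}

The analysis above is optimal, but it is laborious and its constant $K$ is not explicit. Here we give explicit guarantees for the simpler solid-angle method used in Ref.~\cite{marti}, and then compare absorptive with dispersive imaging.

\subsection{The coarsest usable grid}

In the solid-angle method, which goes back to Berg and L\"uscher \cite{berg}, spin directions are assigned to the vertices of a square grid of spacing $d$. Each cell is split into two triangles, and the signed areas of their spherical images are added. If the outermost vertices carry a common direction, the sum is $4\pi$ times the charge of the map obtained by interpolating linearly on each triangle and normalizing.

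Let $\br_c$ be the center of a cell. If $d<\pi/\sqrt2$, the true texture on that cell lies in the open hemisphere centered on $\bn(\br_c)$. If the four vertex directions also lie in this hemisphere, then so does the interpolation, and the two are nowhere antiparallel on the cell. When this holds for every cell, the method returns $Q$ exactly. In particular, it does so for noiseless samples.

The condition on $d$ cannot be relaxed. If $d\geq\pi/\sqrt2$, the textures $\bn_\pm$ centered on a cell agree at every vertex, and no analysis of the samples can separate them.

\subsection{An explicit error bound for spin 1}

Take the six coherent-state frames $\bu=\pm\mathbf x,\pm\mathbf y,\pm\mathbf z$, for which $a_\bu^2=(1+\bu\cdot\bn)^2/8$. Use pixels of side $d=1$, and let $L$ be an integer. To the center of each pixel, assign the direction of $\mathbf V=\sum\bu$, summed over the atoms detected in it. On the ring of pixels just outside the square, use one of their vectors for all. The cell centers $\br_c$ are then the $(L+1)^2$ pixel corners.

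The method succeeds if $\mathbf V\cdot\be>0$ for every cell and each of its four pixels, where now $\be=\bn(\br_c)$. Direct summation gives
\begin{equation}
\sum_\bu a_\bu^2\,\bu=\frac\bn2,\qquad\sum_\bu a_\bu^2\,(\bu\cdot\be)^2\leq\frac12 .
\end{equation}
The average of $\bn\cdot\be$ over the pixel is at least that of $1-|\br-\br_c|^2/2$, which is $2/3$. For $|z|\leq1$ and $s>0$, the exponential series gives $e^{-sz}-1\leq-sz+z^2(e^s-1-s)$. Therefore
\begin{equation}
\Pr[\mathbf V\cdot\be\leq0]\leq\mathbb E\,e^{-s\mathbf V\cdot\be}\leq\exp\Big[\frac\nu2\Big(e^s-1-\frac{5s}3\Big)\Big].
\end{equation}
At $e^s=5/3$, the exponent is less than $-\nu/11$. Summing over cells, we obtain
\begin{equation}
\Pr[\text{wrong charge}]\leq4(L+1)^2e^{-\nu/11}. \label{eq:simple}
\end{equation}

For example, let $1/\kappa=2\;\mu$m, and let the square be $100\;\mu$m on a side. Equation~\eqref{eq:simple} guarantees an error probability below $10^{-3}$ with 45 extracted atoms per $\mu\mathrm m^2$. For comparison, the leading-order threshold $\ln A/C_\mathrm{coh}$ corresponds to $1.7$ atoms per $\mu\mathrm m^2$, although corrections to it need not be small at this size.

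\subsection{Dispersive imaging}

Birefringent imaging \cite{higbie} gives a signal that is linear in $\bn$. We model it as
\[
d\mathbf Y=\bn\,d^2\br+\sigma\,d\mathbf W,
\]
where $\mathbf W$ is Gaussian white noise. In this model, Eq.~\eqref{eq:main} holds with $C=\pi(\pi^2-4)/16$ and with $\nu$ replaced by $\sigma^{-2}$.

Only two steps change. For the lower bound, let $\mathbb P_0$ be the Gaussian distribution with mean $(\bn_++\bn_-)/2$. Equation~\eqref{eq:mid} then holds with $B=\int|\bn_+-\bn_-|^2/8$, which equals $C$ by Eq.~\eqref{eq:spinone}. Under $\mathbb P_0$, $\Lambda$ has mean zero and variance $8B/\sigma^2$, so Eq.~\eqref{eq:one} follows as before. For the upper bound, use the score $S_p(\bg)=\int_{D_p}\bg\cdot d\mathbf Y/2\sigma^2$. Since $\bn\cdot(\bg'-\bg)\leq-|\bg-\bg'|^2/2+2\epsilon$,
\begin{equation}
\ln\mathbb E\,e^{S_p(\bg')-S_p(\bg)}\leq-\frac1{\sigma^2}\int_{D_p}\Big(\frac{|\bg-\bg'|^2}{8}-\epsilon\Big)d^2\br ,
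\end{equation}
and Eq.~\eqref{eq:union} follows.

In Ref.~\cite{marti}, the dispersive atom-number variance in an area $A'$ was found to be $A'/(\sigma_0f)$, where $\sigma_0$ is the resonant cross section and $f$ is the fraction of atoms lost. Suppose that the magnetization signal is weaker than the density signal by a factor $b$, and that the loss $\nu=f\tilde n$ is shared equally among three axes. Then $\sigma^{-2}=b^2D\nu/3$, where $D=\sigma_0\tilde n$ is the optical density. Within these noise models, dispersive imaging of a spin-1 gas has the lower threshold precisely when $D>3/b^2$. Below this optical density, four-frame ASSISI is better.

\section{Conclusion}

The cost of measuring a skyrmion number is set by one pair of textures: a skyrmion of the smallest allowed size, and the uncharged texture obtained by reflecting its core. Their contrast fixes the error exponent, and the number of places where they can be hidden supplies the logarithm of the area. This gives a practical rule for choosing frames. One should extract only fully magnetized states, along evenly distributed directions. For spin 1, four such frames replace the nine of Ref.~\cite{marti} and reach the threshold with two thirds of the atoms. For spin 3, coherent-state frames need less than half as many atoms as three-axis imaging, at the price of more frames.

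Several questions remain open. For spin 1, we have proved exact optimality among balanced schemes; for unbalanced ones we have excluded only a gain of more than a factor of two. For spins 2 and 3, the gaps between $C_\mathrm{coh}$ and $C_\mathrm{max}$ are about $3\%$ and $1\%$. We expect that coherent states are optimal there too, but have not proved it. Finally, all our schemes are fixed in advance and act uniformly on the gas. Rotations that are applied locally, and adjusted in the light of earlier frames, lie outside these bounds and may allow the topology of a condensate to be followed with still fewer atoms.

\begin{thebibliography}{99}
\bibitem{marti} G. E. Marti and D. M. Stamper-Kurn, \emph{Spinor Bose-Einstein gases}, arXiv:1511.01575.
\bibitem{ramanathan} A. Ramanathan et al., Rev. Sci. Instrum. \textbf{83}, 083119 (2012).
\bibitem{kunkel} P. Kunkel et al., Phys. Rev. Lett. \textbf{123}, 063603 (2019).
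\bibitem{mcwilliam} A. McWilliam et al., \emph{Topological approach of characterizing optical Skyrmions and Skyrmion lattices}, arXiv:2209.06734.
\bibitem{wang} L. Wang, H. Zhang, Z. Zhang, H. Zhang and C. Zhao, \emph{Optimization framework for full-skyrmionic polarimetry}, arXiv:2611.20462.
\bibitem{ferry} S. Ferry, K. Mischaikow and V. Nanda, \emph{Reconstructing functions from random samples}, arXiv:1310.3390.
\bibitem{massar} S. Massar and S. Popescu, Phys. Rev. Lett. \textbf{74}, 1259 (1995).
\bibitem{derka} R. Derka, V. Bu\v{z}ek and A. K. Ekert, Phys. Rev. Lett. \textbf{80}, 1571 (1998).
\bibitem{majorana} E. Majorana, Nuovo Cimento \textbf{9}, 43 (1932).
\bibitem{carlen} E. A. Carlen, J. Funct. Anal. \textbf{97}, 231 (1991).
\bibitem{bodmann} B. G. Bodmann, Commun. Math. Phys. \textbf{250}, 287 (2004).
\bibitem{gill} R. D. Gill and S. Massar, Phys. Rev. A \textbf{61}, 042312 (2000).
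\bibitem{zhu} H. Zhu and M. Hayashi, Phys. Rev. Lett. \textbf{120}, 030404 (2018).
\bibitem{abbe} E. Abbe and C. Sandon, \emph{Community detection in general stochastic block models}, arXiv:1503.00609.
\bibitem{gaudio} J. Gaudio, C. Guan, X. Niu and E. Wei, \emph{Exact label recovery in Euclidean random graphs}, arXiv:2407.11163.
\bibitem{lecam} L. Le Cam, Ann. Statist. \textbf{1}, 38 (1973).
\bibitem{birge} L. Birg\'e, Z. Wahrsch. verw. Gebiete \textbf{65}, 181 (1983).
\bibitem{kolmogorov} A. N. Kolmogorov and V. M. Tikhomirov, Uspekhi Mat. Nauk \textbf{14}(2), 3 (1959).
\bibitem{berg} B. Berg and M. L\"uscher, Nucl. Phys. B \textbf{190}, 412 (1981).
\bibitem{higbie} J. M. Higbie et al., Phys. Rev. Lett. \textbf{95}, 050401 (2005).
\end{thebibliography}

\end{document}
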